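\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inn}{\mathrm{int}}

\title{Hierarchical Clustering via Multiplicative Sketches:\\ A PTAS for Dasgupta's Cost on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta's cost is the basic objective for similarity-based Hierarchical Clustering (HC). Vainstein et al.\ obtained approximation schemes for its maximization counterparts, on instances whose weights are not all small, by replacing the optimal tree with a sketch of constant size. This replacement has an additive error, which on sparse graphs can be far larger than the cost itself. We prove a multiplicative version: on every hereditary class of graphs, Dasgupta's cost reduces, with a loss of only $1+\eps$, to a labeling problem with constantly many labels. We then solve that problem on planar graphs. The outcome is a deterministic polynomial-time $(1+\eps)$-approximation for Dasgupta's cost on planar graphs with arbitrary weights. To our knowledge, only constant factors were known before, even on trees. The main tool is a light set of edges through which every hierarchy of small cuts in a planar graph can be rerouted. It also gives a bicriteria approximation scheme for planar balanced $k$-partitioning for every fixed $k$. Finally, we show that minimizing Dasgupta's cost on planar graphs is NP-hard and admits no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$.
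\end{abstract}

\section{INTRODUCTION}

Hierarchical Clustering (HC) describes a data set at all levels of granularity at once. The input is a graph $G=(V,E,w)$ on $n$ data points, whose weights measure similarity. The output is an \emph{HC tree}, a rooted binary tree whose leaves are the points. Dasgupta~\cite{Das} turned this task into an optimization problem by proposing to minimize
\begin{equation}\tag{\texttt{Cost-HC}}\label{eq:cost}
\cost(T)=\sum_{ij\in E}w_{ij}\,|T_{ij}|,
\end{equation}
where $|T_{ij}|$ is the number of leaves below the lowest common ancestor (LCA) of $i$ and $j$. The best known approximation ratio is $O(\sqrt{\log n})$~\cite{CC,CKMM}, and no constant is possible under the Small Set Expansion hypothesis~\cite{CC,RP}.

This hardness motivated the study of maximization objectives, such as the Revenue $n\,w(E)-\cost(T)$ of Moseley and Wang~\cite{MW}. Vainstein, Chatziafratis, Citovsky, Rajagopalan, Mahdian and Azar~\cite{VCCRMA} asked which large classes of instances allow much better guarantees than the worst case. They showed that every HC tree can be compressed to a \emph{sketch} of constant size, changing its value by at most $\eps n\,w(E)$. From this they derived approximation schemes for instances in which a constant fraction of all pairs has constant weight.

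An error of $\eps n\,w(E)$ says little about \ref{eq:cost} when the data is well clustered. On a square grid, for example, $n\,w(E)$ has order $n^2$, while the optimal cost is $O(n^{3/2})$. This leaves the following question.

\begin{center}
\emph{Can Dasgupta's cost itself be approximated arbitrarily well\\ on a rich class of sparse instances?}
\end{center}

We show that it can on planar graphs, with no assumption on the weights. This class contains trees, pixel grids and Delaunay graphs in the plane. The running time is $n^{f(\eps)}$ for a rapidly growing $f$, so the result settles approximability and is not meant as a practical algorithm. We do not improve the known ratios for general graphs.

\medskip
\noindent\textbf{Contributions of this paper.} For general graphs:
\begin{itemize}
\item We reduce \ref{eq:cost}, with a multiplicative loss of $1+\eps$, to a labeling problem with constantly many labels and approximate size constraints (Theorem~\ref{thm:reduction}). A polynomial-time approximation scheme (PTAS) for graphs of bounded treewidth follows at once.
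\end{itemize}
For planar graphs:
\begin{itemize}
\item We give a deterministic PTAS for \ref{eq:cost} (Theorem~\ref{thm:main}). This is our main result.
\item We construct a spanner for hierarchies of cuts (Theorem~\ref{thm:spanner}). Besides the PTAS, it extends the bicriteria scheme for planar bisection of Fox, Klein and Mozes~\cite{FKM} to any fixed number of parts (Corollary~\ref{cor:balanced}).
\item We prove that the problem is NP-hard and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\end{itemize}

\noindent\textbf{Techniques.} A single sketch cannot approximate the cost, since every scale of cluster sizes may contribute to it. We therefore stack sketches, each covering a constant number of scales. A sketch is chosen without regard to the ones below it, and we compare it with the restriction of one fixed optimal tree. Shifting the scales makes the resulting double counting negligible.

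\emph{Planar setting.} To compute one sketch, we look for a set of edges that is only $O(\log n)$ times heavier than the optimum and supports a near-optimal solution. Contracting all other edges and deleting a few more leaves treewidth $O(\log n)$. In the dual graph a solution is a network whose edges have different prices, according to the height at which they are cut. Rerouting the network moves points between clusters, and this has to be controlled.

We grow connected \emph{skeletons} in the dual until each face has a center from which short networks can separate only a few points. Rerouting inside the faces, without sweeping across a center, then moves few points. An entropy argument bounds the total length of the skeletons. The skeletons are a logarithmic factor longer than the optimum, so the error of rerouting must be purely multiplicative. We prove such a rerouting lemma for priced networks.

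\medskip
\noindent\textbf{Related Work.} Recursively applying an approximation algorithm for sparsest cut approximates \ref{eq:cost} within a constant times its ratio~\cite{CC,CKMM}. With the planar cut algorithms of Park and Phillips~\cite{PP}, this gives a constant factor on planar graphs. Trees with unit edge weights admit small constant factors, and an approximation scheme when the degree is bounded~\cite{CJLM,HBBPT}. For general graphs, uniform sparsest cut was recently shown to be NP-hard to approximate within any constant~\cite{OAI}. For the Revenue and Dissimilarity objectives see~\cite{AAV,NYA}.

The closest work on the planar side is~\cite{FKM}, where a solution is a collection of dual cycles. The use of a skeleton of short cycles that enclose many points, at a logarithmic overhead, comes from that paper. Our solutions also have junctions and several prices. The spanner framework and the strip decomposition are due to Klein~\cite{Klein}. Spanners for Steiner trees, Steiner forests and multiway cuts appear in~\cite{BKM,BHM,BHKM}; they have one price, an additive error, and no size constraints. We also use the tree decomposition of Borchers and Du~\cite{BD}, fundamental cycles as in Lipton and Tarjan~\cite{LT}, and Baker's layering~\cite{Baker}. Lemma~\ref{lem:sketch} adapts the contraction of~\cite{VCCRMA}.

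\section{PRELIMINARIES}

Weights are positive rationals, logarithms are binary, and $0<\eps<1$. The $O(\cdot)$ notation hides the fixed parameters $\eps,\eta,q,\Delta$, except that the constant in $O(\eps)$ is absolute. The vertices of $G$ are always called \emph{points}.

\begin{definition}
A \emph{sketch} on $U\subseteq V$ is a rooted binary tree whose leaves, called \emph{bags}, partition $U$. The \emph{size} of a node is the number of points below it. An edge of $G[U]$ between different bags pays its weight times the size of their LCA, and the \emph{cost} of the sketch is the total payment.
\end{definition}

If every bag is replaced by an HC tree, the cost of the result is the cost of the sketch plus the costs of those trees.

\begin{definition}
Let $q,\Delta$ be positive integers. A \emph{$(q,\Delta)$-labeling instance} consists of a weighted graph on $n$ points, an ultrametric $D$ on at most $q$ labels with nonzero values in $[1,\Delta]$, and integer capacities $s_a$ with $\sum_a s_a\ge n$. A labeling $x$ costs $\sum_{ij}w_{ij}D(x_i,x_j)$. Let $\opt$ be the least cost of a labeling that uses each label $a$ at most $s_a$ times. An \emph{$(\alpha,\eta)$-solution} costs at most $\alpha\cdot\opt$ and uses each label $a$ at most $s_a+\eta n$ times.
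\end{definition}

\noindent\textbf{A note on duality.} Let $G$ be connected and embedded in the sphere. We identify its edges with those of the dual $G^*$, where weights serve as lengths. The faces of a subgraph $K$ of $G^*$ correspond to the components of $G-E(K)$, and we regard a face as a set of points. A set of edges \emph{separates} two points if deleting it from $G$ disconnects them. We use the following standard facts.
\begin{itemize}
\item Dual cycles are exactly the cuts $\delta(S)$ with both sides connected. A set of edges separates two points if and only if it contains a dual cycle that does.
\item The edges used an odd number of times by a closed dual walk form a cut. Addition modulo $2$ corresponds to the symmetric difference of sides.
\item The edges outside a spanning tree of a plane graph form a spanning tree of its dual.
\end{itemize}

\begin{definition}
Fix a set $\Pi\subseteq[1,\Delta]$ of at most $q$ \emph{prices}. A \emph{network} is a map $y:E\to\Pi\cup\{0\}$. Its length $w(y)$ is the weight of its support, its cost is $c(y)=\sum_e w_ey_e$, and $y_{\ge t}$ denotes the set of edges of price at least $t$. A network $y'$ \emph{replaces $y$ outside $X$} if, for every $t\in\Pi$, any two points outside $X$ that are separated by $y_{\ge t}$ are separated by $y'_{\ge t}$.
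\end{definition}

Note that $w(y)\le c(y)\le\Delta w(y)$. The \emph{union} of networks is their pointwise maximum, and it costs at most the sum of their costs. We rely on two known results.

\begin{fact}[\cite{Baker,Bod}]\label{fact:baker}
Given a weighted planar graph and an integer $k$, one can in polynomial time delete at most a $1/k$ fraction of the edge weight and find a tree decomposition of width $O(k)$ of what remains.
\end{fact}

\begin{fact}[\cite{Garg}]\label{fact:garg}
Given a graph with nonnegative lengths, polynomially bounded nonnegative integer prizes on its vertices, and a quota, one can in polynomial time find a tree whose prizes reach the quota and whose length is at most twice the minimum possible.
\end{fact}

Garg's theorem concerns trees spanning $k$ vertices. To get the form above in a graph with $\nu$ vertices, attach $2\nu$ zero-length leaves per unit of prize, and let $k$ be $2\nu$ times the quota rounded up to an integer.

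\section{A REDUCTION TO CONSTANT SKETCHES}

Nothing in this section uses planarity.

\begin{theorem}\label{thm:reduction}
Let $\mathcal G$ be a class of graphs closed under induced subgraphs, and let $\alpha\ge1$. Suppose that for all fixed $q,\Delta,\eta$, an $(\alpha,\eta)$-solution to a $(q,\Delta)$-labeling instance on a graph of $\mathcal G$ can be found in polynomial time. Then, for every fixed $\eps$, \ref{eq:cost} has a polynomial-time $(1+\eps)\alpha$-approximation on $\mathcal G$.
\end{theorem}

For an HC tree $T$ on $U$, let $\cost_{>t}(T)$ be the part of its cost that comes from edges with $|T_{ij}|>t$. In the next two lemmas $\Lambda$ is a fixed integer, $1\le t<|U|\le\Lambda t$, and $q=\lceil6\Lambda^2/\eps\rceil$.

\begin{lemma}\label{lem:sketch}
For every HC tree $T$ on $U$ there is a sketch on $U$ with at most $q$ bags and cost at most $(1+\eps)\cost_{>t}(T)$, whose bags have size at most $t$ and whose internal nodes have size greater than $t$.
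\end{lemma}

\begin{proof}
Call a node of $T$ \emph{big} if its size exceeds $t$. Join a big node to its parent if $\lfloor\text{size}/(\eps t)\rfloor$ is the same for both. Its sibling then has size less than $\eps t$, so the big nodes fall into vertical paths, called segments. There are fewer than $\Lambda$ minimal big nodes, and the path from the root to any of them meets at most $\Lambda/\eps+1$ segments. Hence there are at most $2\Lambda^2/\eps$ segments.

Consider a segment with top $u$ and bottom $v$. If $u\ne v$, put the points that are below $u$ but not below $v$ into one bag, and make this bag and $v$ the children of $u$. Also turn each child of $v$ that is not big into a bag. This creates at most three bags per segment, each of size at most $t$.

An edge with $|T_{ij}|\le t$ lies within a bag and pays nothing. Any other edge has its LCA on a segment. Both its ends remain below the top of that segment, whose size is at most $|T_{ij}|+\eps t\le(1+\eps)|T_{ij}|$.
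\end{proof}

\begin{lemma}\label{lem:onestep}
Under the hypothesis of Theorem~\ref{thm:reduction}, one can compute in polynomial time a sketch on $U$ whose bags have size at most $2t$ and whose cost is at most $\alpha(1+\eps)^2\cost_{>t}(T)$ for every HC tree $T$ on $U$.
\end{lemma}

\begin{proof}
Enumerate the binary trees with at most $q$ leaves, together with nominal leaf sizes $s_a\le t$ that sum to $|U|$ and make every internal node larger than $t$. There are $|U|^{O(q)}$ choices. For distinct leaves $a,b$, let $D(a,b)$ be the nominal size of their LCA divided by $t$. This defines a $(q,\Lambda)$-labeling instance.

Compute an $(\alpha,\eta)$-solution with $\eta=\eps/(q\Lambda)$, and read it as a sketch, suppressing empty bags. Every node exceeds its nominal size by at most $q\eta|U|\le\eps t$. So bags have size at most $2t$, and internal nodes have at most $1+\eps$ times their nominal size. Return the cheapest sketch found. One of the choices matches the sketch of Lemma~\ref{lem:sketch}, which gives the bound.
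\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $L=\lceil1/\eps\rceil$ and $\Lambda=2^{L+1}$. For each $\theta\in\{0,\dots,L-1\}$, set $t_\ell=2^{\theta+\ell L}$ and build a tree as follows. Start with the single bag $V$ and go through the stages $\ell=\lceil\log n\rceil,\dots,0$. Before stage $\ell$, every bag has size at most $2t_{\ell+1}=\Lambda t_\ell$. Stage $\ell$ applies Lemma~\ref{lem:onestep}, with $t=t_\ell$, to each bag larger than $t_\ell$. Afterwards the bags have size at most $2t_0\le2^L$, and a final stage solves each of them optimally. Return the best of the $L$ trees.

Let $T^*$ be optimal for $G$. Bound the cost incurred in each bag by using the restriction of $T^*$ to that bag. Fix an edge $ij$ and put $s=|T^*_{ij}|$. Stage $\ell$ charges this edge only if $s>t_\ell$, and then charges at most $\alpha(1+\eps)^2w_{ij}\min(s,2t_{\ell+1})$. The final stage charges at most $w_{ij}\min(s,2t_0)$. Bounding the first of these minima by $s$ and the later ones by their second term, the total is at most
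\[
\alpha(1+\eps)^2w_{ij}\Big(s+2\sum_{\ell\ge0:\;t_\ell<s}t_\ell\Big).
\]
Each power of two is a threshold for exactly one $\theta$, and the powers of two below $s$ sum to less than $2s$. The average over $\theta$ is therefore at most $\alpha(1+\eps)^2(1+4/L)\,w_{ij}s$. Sum over the edges and rescale $\eps$.
\end{proof}

Given a tree decomposition of width $k$, a labeling instance can be solved exactly in time $q^{O(k)}n^{O(q)}$. The dynamic program records the labels of the points at the current node of the decomposition and the number of uses of each label so far. It works equally well when the vertices have integer sizes that sum to $n$. In particular:

\begin{corollary}
\ref{eq:cost} has a PTAS on graphs of bounded treewidth.
\end{corollary}

\section{THE PLANAR CASE}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic polynomial-time algorithm that, given a weighted planar graph, returns an HC tree of cost at most $1+\eps$ times the minimum.
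\end{theorem}

The theorem rests on the following structural result, which is stated at a convenient scale of the weights.

\begin{theorem}[Spanner]\label{thm:spanner}
Fix $\eps,q,\Delta$. Given a connected weighted planar graph on $n$ points and a price set $\Pi$, one can compute in polynomial time a set $H\subseteq E$ with $w(H)=O(n\log n)$ that has the following property. For every network $y$ with $w(y)\le n$ there are a network $y'$ supported on $H$ and a set $X\subseteq V$ such that $y'$ replaces $y$ outside $X$, and
\[
c(y')\le(1+\eps)c(y),\qquad |X|\le40\Delta\,w(y).
\]
\end{theorem}

Subsection~\ref{sub:ptas} derives the PTAS. Subsections~\ref{sub:skeleton} and~\ref{sub:reroute} develop the two ingredients of the spanner, and Subsection~\ref{sub:construct} combines them.

\subsection{A PTAS for Planar Instances}\label{sub:ptas}

\begin{lemma}\label{lem:labeling}
For all fixed $q,\Delta,\eps$ and $0<\eta<1$, a $(1+\eps,\eta)$-solution to a planar $(q,\Delta)$-labeling instance can be found in polynomial time.
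\end{lemma}

\begin{proof}
We obtain the factor $1+O(\eps)$. First make $G$ connected, keeping it planar, by adding edges of total weight less than $\eps w_{\min}/(4\Delta)$, where $w_{\min}$ is the least original weight. A positive optimum grows by a factor of at most $1+\eps$. If the optimum was zero, any $4$-approximate solution still costs zero in the original graph. We may now assume $\opt>0$, since otherwise a single label suffices. By trying powers of two, we may also assume that we know $R$ with $\opt\le R\le2\,\opt$. Scale the weights so that $R=\eta n/(40\Delta)$.

Apply Theorem~\ref{thm:spanner} with the nonzero values of $D$ as prices. Then $w(H)=O(R\log n)$. Let $x$ be an optimal labeling, put $y_{ij}=D(x_i,x_j)$, and let $y'$ and $X$ be as in the theorem, so that $|X|\le\eta n$. We turn $y'$ back into a labeling.

Let $d(u,v)$ be the minimum, over all $u$--$v$ paths in $G$, of the largest value of $y'$ on the path. This function satisfies the ultrametric inequality. Since $D$ does too, $y_{\ge t}$ separates any two points whose labels are at distance $t>0$. Hence $D(x_u,x_v)\le d(u,v)$ for $u,v\notin X$. Let $\pi(v)$ be a $d$-nearest point to $v$ outside $X$, with ties broken by a fixed order, and put $x'_v=x_{\pi(v)}$. Then $x'=x$ outside $X$.

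We claim that $d(\pi(u),\pi(v))\le d(u,v)$. If $d(u,\pi(u))\le d(u,v)$, then $d(v,\pi(v))\le d(v,\pi(u))\le d(u,v)$, and the claim follows. Otherwise $u$ and $v$ have the same distance to every point outside $X$, so $\pi(u)=\pi(v)$. Thus $D(x'_i,x'_j)\le y'_{ij}$ on every edge. So $x'$ cuts only edges of $H$, costs at most $(1+\eps)\opt$, and exceeds each capacity by at most $\eta n$.

The algorithm contracts all edges outside $H$. By Fact~\ref{fact:baker}, it can then delete edges of weight at most $\eps R/\Delta$ to reach treewidth $O(\log n)$. It solves the remaining instance exactly, with capacities $s_a+\eta n$, in time $q^{O(\log n)}n^{O(q)}$. With the deleted edges restored, the cost is at most $(1+\eps)\opt+\eps R\le(1+3\eps)\opt$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:labeling} and Theorem~\ref{thm:reduction}. Taking the uniform metric for $D$ gives one more consequence.

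\begin{corollary}\label{cor:balanced}
Fix $k$ and $\eps$. In polynomial time, a weighted planar graph can be partitioned into $k$ parts of size at most $\lceil n/k\rceil+\eps n$, cutting at most $1+\eps$ times the weight cut by the best partition into $k$ parts of size at most $\lceil n/k\rceil$.
\end{corollary}

\subsection{Skeletons}\label{sub:skeleton}

From now on $G$ is connected and embedded, and connectivity of edge sets refers to the dual. Fix a point $o$. For a connected subgraph $K$ of $G^*$, the face containing $o$ is \emph{outer} and the others are \emph{inner}. Let $M(K)$ be the number of points in inner faces, and define
\[
\Psi(K)=\sum_{F\text{ inner}}|F|\log\frac{M(K)}{|F|}.
\]
The outer face and one largest inner face, if there is one, are the \emph{main} faces. Points in all other faces are \emph{minor}. The face of a minor point has size at most $M(K)/2$, so there are at most $\Psi(K)$ minor points.

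\begin{lemma}\label{lem:entropy}
For every family of vertex-disjoint connected subgraphs of $G^*$, we have $\sum_K\Psi(K)\le n\log n$.
\end{lemma}

\begin{proof}
Fix a point $v$, and let $F_K(v)$ be its face in $K$. Suppose that both $K$ and $K'$ separate $v$ from $o$. Let $F$ be the face of $K$ in which $K'$ is drawn, and $F'$ the face of $K'$ in which $K$ is drawn. Then $F\cup F'=V$, and neither face contains both $v$ and $o$. By symmetry assume $v\in F$ and $o\in F'$. Then $M(K')=|V\setminus F'|\le|F_K(v)|$.

So the intervals $[\,|F_K(v)|,M(K)\,]\subseteq[1,n]$, over the $K$ that separate $v$ from $o$, have disjoint interiors. Hence $v$ contributes at most $\log n$ to the sum.
\end{proof}

\begin{definition}
Let $N$ be a connected subgraph of $G^*$ and $\rho$ a positive integer. A \emph{$\rho$-skeleton} in $N$ is a connected subgraph $K$ of $N$, with a \emph{center} $z(F)\in F$ for each of its faces, such that the following holds. If $Z\subseteq E(N)$, $w(Z)\le\rho$ and $K\cup Z$ is connected, then $K\cup Z$ separates at most $2w(Z)$ points from the centers of their faces.
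\end{definition}

Skeletons are grown by the following step, which is proved in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
Let $K\subseteq N$ be connected and let $F$ be a face of $K$. Call a set $Z$ of edges of $N$ drawn inside $F$ \emph{attached} if $K\cup Z$ is connected. In polynomial time one can find one of the following:
\begin{enumerate}
\item[(a)] a point $z\in F$ such that, for every attached $Z$ with $w(Z)\le\rho$, the graph $K\cup Z$ separates at most $2w(Z)$ points of $F$ from $z$;
\item[(b)] a number $0<s\le\rho$ and an attached $Z$ with $w(Z)\le4s$ that splits $F$ into faces of size at most $|F|-s/15$ each.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:skeleton}
For every vertex $p$ of $N$, one can compute in polynomial time a $\rho$-skeleton $K$ that contains $p$ and satisfies $w(K)\le4\rho+120\Psi(K)$.
\end{lemma}

\begin{proof}
Start from the single vertex $p$. While Lemma~\ref{lem:split} gives outcome (b) for some face, add $Z$ to $K$. Each step creates a new face, so there are fewer than $n$ steps. At the end, outcome (a) supplies the centers. If $K\cup Z$ is connected, then the part of $Z$ inside each face is attached. Summing over the faces shows that $K$ is a $\rho$-skeleton.

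Now consider the main faces of the final $K$. At most one step separates them from each other, and it adds length at most $4\rho$. In every other step, designate one part of the face being split: the part that contains a main face if there is one, and a largest part otherwise. Charge each point in the other parts. At least $s/15$ points are charged, so the step adds length at most $60$ per charge.

Only minor points are charged. A minor point $v$ is charged at most once while its current face contains a main face. After that its current face has size at most $M(K)$, and each charge at least halves it. So $v$ is charged at most
\[
1+\log\frac{M(K)}{|F_K(v)|}\le2\log\frac{M(K)}{|F_K(v)|}
\]
times, and there are at most $2\Psi(K)$ charges in all.
\end{proof}

\subsection{Rerouting Near a Skeleton}\label{sub:reroute}

The next lemma concerns connectivity only. Its proof is in Appendix~\ref{app:boundary}.

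\begin{lemma}\label{lem:boundary}
Let $P$ be a path along the outer face of a connected plane graph with positive lengths. In polynomial time one can compute a subgraph $H_P$ with $w(H_P)=O(w(P))$ that has the following property. For every network $y$ there is a network $y'$ on $H_P$, with $c(y')\le(1+\eps)c(y)$, such that for each price $t$ any two vertices of $P$ that are connected in $y_{\ge t}$ are connected in $y'_{\ge t}$.
\end{lemma}

\begin{lemma}\label{lem:reroute}
Let $K$ be a $\rho$-skeleton in $N$ with at least one edge. In polynomial time one can compute an edge set $H_K$ with $w(H_K)=O(w(K))$ that has the following property. Let $y$ be a connected network in $N$ that shares a vertex with $K$ and has $w(y)\le\rho/(3\Delta)$. Then some $y'$ on $H_K$ with $c(y')\le(1+\eps)c(y)$ replaces $y$ outside a set of at most $6\Delta w(y)$ points.
\end{lemma}

\begin{proof}
\emph{Construction.} Each face $F$ of $K$ is an open disc. Let $\beta_F$ be the length of its boundary walk, so that $\sum_F\beta_F=2w(K)$. Let $J_F$ be a shortest path in $N$, possibly trivial, from $K$ to the face of $N$ that contains $z(F)$. Continue it by a curve into the interior of that face.

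Cut the disc $F$ open along its boundary and along this slit. We obtain a plane graph $\widetilde N_F$ with a length-preserving projection to $N$. Along its outer face runs a path made of a copy of $J_F$, the boundary walk of $F$, and a second copy of $J_F$. The face containing $z(F)$ has merged with the outer face, and the remaining faces are the other faces of $N$ in $F$. Consequently:
\begin{equation}\label{eq:disc}
\text{a closed walk in $\widetilde N_F$ projects, modulo 2, to a cut $\delta(S)$ with $S\subseteq F\setminus\{z(F)\}$.}
\end{equation}
Let $P_F$ consist of the boundary walk and the two copies of the longest initial part of $J_F$ that has length at most $\Delta\beta_F$. Then $w(P_F)\le(1+2\Delta)\beta_F$. Let $H_K$ be $K$ together with the projections of the subgraphs that Lemma~\ref{lem:boundary} gives for the paths $P_F$.

\emph{The new network.} Keep the edges of $y$ that lie on $K$. Let $y_F$ be the part of $y$ inside $F$.

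If $w(y_F)\ge\Delta\beta_F$, call $F$ \emph{sealed}. Discard $y_F$ and give the highest price to the whole boundary of $F$. This costs at most $\Delta\beta_F\le c(y_F)$.

Otherwise every vertex of $y_F$ is within distance $\Delta\beta_F$ of $K$, so $y_F$ meets $J_F$ only in the chosen initial part. Lift $y_F$ to $\widetilde N_F$, using either copy for an edge of $J_F$, and apply Lemma~\ref{lem:boundary}. Drop the components of the new network that contain no vertex of the lifted $y_F$, and project it back.

The union $y'$ of all these networks has $c(y')\le(1+\eps)c(y)$. Let $Z$ be the union of the supports of $y$ and $y'$. Then $K\cup Z$ is connected and $w(Z)\le3\Delta w(y)\le\rho$. Let $X$ be the set of points that $K\cup Z$ separates from their centers. Since $K$ is a skeleton, $|X|\le6\Delta w(y)$.

\emph{Separation.} Suppose that a cycle $C\subseteq y_{\ge t}$ separates $u,v\notin X$. These points lie in different faces of $K$, since otherwise both would be connected to the same center in $G-Z$. If one of the two faces is sealed, its boundary separates them in $y'_{\ge t}$. Assume that neither is sealed.

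Break $C$ into arcs at its vertices on $K$ and on the paths $J_F$ of unsealed faces. We exchange each arc that is not an edge of $K$ for a walk in $y'_{\ge t}$ with the same ends.
\begin{itemize}
\item An arc in a sealed face $F$ is exchanged for a part of its boundary walk. The two differ by a cut $\delta(S)$ with $S\subseteq F$, so $u,v\notin S$.
\item An arc in an unsealed face $F$ lifts to a walk with both ends on $P_F$. Lemma~\ref{lem:boundary} provides a new walk between the same lifted ends. By \eqref{eq:disc}, the two differ by a cut $\delta(S)\subseteq Z$ with $S\subseteq F\setminus\{z(F)\}$. Hence $S\subseteq X$, and again $u,v\notin S$.
\end{itemize}
If $C$ had no breaking vertex, it would itself be a cut of one of these two kinds, and could not separate $u$ from $v$. We thus obtain a closed walk in $y'_{\ge t}$ that differs from $C$ only by cuts that do not separate $u$ from $v$. So it separates them.
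\end{proof}

\subsection{Constructing the Spanner}\label{sub:construct}

A skeleton with many minor points pays for itself through $\Psi$. Near a skeleton with few minor points, a short network can only separate two large sets from each other, and one cycle does that as well.

Define the \emph{distance} between two cuts $\delta(S)$ and $\delta(S')$ to be $\min(|S\triangle S'|,\,n-|S\triangle S'|)$. In Algorithm~\ref{alg:spanner}, $K(p)$ denotes the $3\Delta r$-skeleton that Lemma~\ref{lem:skeleton} computes from $p$ in its component of the current graph $N$. Each cycle $C_p$ is found by a minimum cut computation.

\begin{algorithm}[ht]
\caption{Constructing the spanner $H$.}\label{alg:spanner}
\begin{algorithmic}[1]
\State $H\gets\{e:w_e\le1\}$ and $N\gets G^*$.
\For{$r=2^{\lceil\log n\rceil},\dots,4,2$}
\While{some vertex $p$ of $N$ has a skeleton $K=K(p)$ with at least $r$ minor points}
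\State \emph{Accept} $K$: add $H_K$ from Lemma~\ref{lem:reroute} to $H$, and delete the vertices of $K$ from $N$.
\EndWhile
\State $N_r\gets N$.
\For{each vertex $p$ of $N_r$ such that $K(p)$ has two main faces}
\State Let $C_p$ be a shortest cycle that separates their centers, among the cycles of $N_r$
\Statex \hspace{3em} of length at most $r$ whose vertices are within distance $r$ of $p$ (if any exists).
\EndFor
\State Start a list with the empty cut. Scan the cycles $C_p$ by increasing length, and \emph{keep}
\Statex \hspace{1.5em} a cycle in the list if its distance from every cut already there exceeds $12r$.
\State Add the kept cycles to $H$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:light}
$w(H)=O(n\log n)$.
\end{lemma}

\begin{proof}
The edges of weight at most $1$ contribute at most $3n$. An accepted skeleton has $r\le\Psi(K)$, so $w(K)=O(\Psi(K))$ by Lemma~\ref{lem:skeleton}. Accepted skeletons are vertex-disjoint. By Lemmas~\ref{lem:entropy} and~\ref{lem:reroute} they contribute $O(n\log n)$.

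Fix $r$, and consider a cycle $C_p$. Let $O$ and $I$ be the main faces of $K(p)$, which has fewer than $r$ minor points. Apply the skeleton property to $C_p$ together with a shortest path to it from $p$. These have total length at most $2r$, so
\begin{equation}\label{eq:ring}
\text{one side of $C_p$ differs from $I$ in at most $5r$ points.}
\end{equation}

Suppose that two kept cycles $C_p$ and $C_{p'}$ share a vertex. Adding $C_{p'}$ to the same edge set gives length at most $3r$. So, apart from at most $7r$ points, every point lies in $O$ or $I$ and is on the same side of $C_{p'}$ as its center. Then $C_{p'}$ is within distance $7r$ of the empty cut or, by \eqref{eq:ring}, within distance $12r$ of $C_p$. Both are impossible.

The kept cycles are therefore disjoint, and they divide the sphere into regions whose adjacencies form a tree. A region of degree one or two contains more than $12r$ points, and such regions are more than half of all regions. So at most $n/(6r)$ cycles are kept, of total length at most $n/6$. There are $O(\log n)$ values of $r$.
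\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
It remains to find $y'$ and $X$. Two points separated by $y_{\ge t}$ are separated by a single cycle, which lies in one component of the support of $y$. So we may treat the components one at a time, and take the union of the new networks and of the sets $X$. Assume then that $y$ is connected. If $w(y)\le1$, take $y'=y$. Otherwise let $r$ satisfy $r/2<w(y)\le r$.

\emph{Case 1: $y$ is not contained in $N_r$.} Let $K$ be the first accepted skeleton that shares a vertex with $y$. It was accepted at a scale $r'\ge r$, in a graph that contained all of $y$. Lemma~\ref{lem:reroute} applies.

\emph{Case 2: $y$ is contained in $N_r$.} Take a vertex $p$ of $y$. Let $X_0$ consist of the minor points of $K(p)$ and the points that $K(p)$ and $y$ together separate from their centers. Then $|X_0|\le3r$. If there is only one main face, or if $y$ does not separate the two main centers, take $y'=0$ and $X=X_0$.

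Otherwise, let $O$ and $I$ be the main faces, and let $t$ be the highest price for which $y_{\ge t}$ separates their centers. A cycle in $y_{\ge t}$ does so. Hence $C_p$ exists and $t\,w(C_p)\le c(y)$. The list contains a cut $C$, possibly empty, that is no longer than $C_p$ and within distance $12r$ of it. By \eqref{eq:ring}, $C=\delta(S)$ for a set $S$ with $|S\triangle I|\le17r$.

Let $y'$ give price $t$ to $C$, and let $X=X_0\cup(S\triangle I)$. Then $c(y')\le c(y)$ and $|X|\le20r\le40w(y)$. If $y_{\ge t'}$ separates two points outside $X$, then one lies in $O$, the other lies in $I$, and $t'\le t$. These points are on different sides of $C$, as required.
\end{proof}

\section{HARDNESS RESULTS FOR PLANAR INSTANCES}

The PTAS cannot be replaced by an exact algorithm, nor can its running time be made polynomial in $1/\eps$. The proof is in Appendix~\ref{app:hard}.

\begin{theorem}\label{thm:hard}
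Minimizing \ref{eq:cost} on weighted planar graphs is NP-hard, and admits no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\section{CONCLUSION}

Sketches of constant size suffice for the minimization objective, provided that one stacks them across shifted scales. On planar graphs each sketch can be computed almost optimally. This gives a PTAS for Dasgupta's cost, while an FPTAS would imply $\mathrm{P}=\mathrm{NP}$.

Two questions remain. One is whether the running time can be reduced to $f(\eps)n^{O(1)}$. The other is whether a PTAS exists on every class that excludes a fixed minor. By Theorem~\ref{thm:reduction}, it would be enough to extend Lemma~\ref{lem:labeling} to such classes.

\appendix

\section{DEFERRED PROOFS OF SUBSECTION \ref{sub:skeleton}}\label{app:split}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Keep the edges of $N$ inside $F$ and collapse $K$ to a single vertex $\kappa$. Call the resulting plane graph $N_F$. Its dual $G_F$ has one node for each face of $N$ in $F$. For a set $S$ of nodes, $|S|$ denotes the number of points they contain.

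Let $\tau$ be a shortest-path tree of $N_F$ rooted at $\kappa$. The other edges form a spanning tree of $G_F$. Let $z$ be a centroid of that tree, so that each branch at $z$ has at most $|F|/2$ points. Any point of this node will serve as the center.

For a closed walk $W$ in $N_F$, let $\inn(W)$ be the side of its cut that does not contain $z$. For any walk $Q$, let $\widehat Q$ be the closed walk formed by $Q$ and the two paths of $\tau$ from its ends to $\kappa$. Then $\inn(\widehat Q)$ is the symmetric difference of the sets $\inn(\widehat e)$ over the edges $e$ of $Q$. By the choice of $z$, each of these sets has at most $|F|/2$ points.

We run the search below for every positive multiple $s$ of $1/2$ with $s\le\min(\rho,|F|/2)$. Call an attached set $Z$ an \emph{$s$-witness} if $w(Z)\le s$ and it separates at least $2s$ points from $z$. We show that the search yields (b) whenever an $s$-witness exists. This proves the lemma, because a set that violates (a) by separating $m$ points is a witness for $s=\min(m/2,\rho)$.

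Keep only the edges of length at most $s$ whose ends are both within distance $s$ of $\kappa$. In $G_F$, contract all other edges. Every $s$-witness survives.

\emph{Step 1: blobs.} A \emph{blob} is a set $U$ of nodes such that $z\notin U$, both $U$ and its complement are connected, and $w(\delta U)\le|U|$. We maintain a family of disjoint, pairwise nonadjacent blobs, initially empty. Define $w'$ by scaling up the weights on each $\delta U$ so that $w'(\delta U)=|U|$. With one minimum cut computation, look for a set $S\not\ni z$ that splits no blob and has $w'(\delta S)<|S|$.

If there is such a set, some connected component of it has the same properties, and this component is not a blob of the family. Add to it all adjacent blobs, and then all components of its complement that do not contain $z$. Both operations preserve the inequality $w(\delta S)\le|S|$. The result is a blob, which replaces the blobs that it contains. In each round the union of the blobs grows or their number drops, so the process ends in polynomial time.

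At the end, take any $S\not\ni z$. Call a blob \emph{touched} if it contains an end of an edge of $\delta S$. The union $S'$ of $S$ and the touched blobs splits no blob. Every edge of $\delta S'$ either lies on the boundary of a touched blob, or belongs to $\delta S$ and has $w'=w$. Therefore
\begin{equation}\label{eq:blobs}
|S|\le|S'|\le w'(\delta S')\le w(\delta S)+\sum_{U\text{ touched}}|U|.
\end{equation}

\emph{Step 2: a closed walk.} We look for a closed walk $W$ with
\begin{equation}\label{eq:walk}
|\inn(W)|\ge\max\big(s,\;w(W)/14\big),
\end{equation}
where $w(W)$ counts repeated edges. If some blob has at least $s$ points, its boundary cycle will do. Otherwise, for each blob $U$, put a prize $|U|$ on one vertex of the cycle $\delta U$, and apply Fact~\ref{fact:garg} with quota $s$.

Suppose that $Z$ is an $s$-witness, and let $S$ be the set that it separates from $z$. By \eqref{eq:blobs}, the touched blobs have at least $s$ points in total. Moreover, $Z$ meets the boundary cycle of each touched blob $U$. If it did not, then, being connected, it would be drawn entirely on the side of $U$, giving $S\subseteq U$ and $|U|\ge2s$. Choose touched blobs of total size in $[s,2s)$. Their cycles and $Z$ form a connected subgraph of length at most $3s$ that reaches the quota. So Fact~\ref{fact:garg} returns a tree of length at most $6s$.

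Whenever such a tree is returned, choose blobs of total size in $[s,2s)$ whose prizes it collects. Let $W$ traverse the tree twice and each chosen cycle once. Then $w(W)\le14s$ and $\inn(W)$ is the union of the chosen blobs, so \eqref{eq:walk} holds.

\emph{Step 3: a balanced split.} Break $W$ into at most $w(W)/s+1\le15|\inn(W)|/s$ walks $Q_i$, each of length at most $2s$. The set $\inn(W)$ is the symmetric difference of the sets $\inn(\widehat{Q_i})$, so one of them has at least $s/15$ points. Let $Q$ be the shortest prefix of that walk with $|\inn(\widehat Q)|\ge s/15$. One more edge changes the interior by at most $|F|/2$ points, so
\[
s/15\le|\inn(\widehat Q)|\le s/15+|F|/2\le|F|-s/15.
\]
The edges of $\widehat Q$ are attached and have length at most $4s$. Each face that they create lies on one side of the cut of $\widehat Q$. This is outcome (b).
\end{proof}

\section{DEFERRED PROOFS OF SUBSECTION \ref{sub:reroute}}\label{app:boundary}

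Call a walk \emph{straight} in a graph if each of its subwalks has length at most $1+\eps$ times the distance between its ends. A straight walk is a simple path. We first treat two straight paths in a graph that need not be planar.

\begin{lemma}\label{lem:twopaths}
Let $S$ and $Q$ be straight paths with a common first vertex, and call their vertices \emph{terminals}. In polynomial time one can compute a subgraph $H$ with $w(H)=O(w(S)+w(Q))$ that has the following property. For every network $y$ there is a network $y'$ on $H$, with $c(y')\le(1+O(\eps))c(y)$, such that terminals connected in $y_{\ge t}$ are connected in $y'_{\ge t}$ for each price $t$.
\end{lemma}

\begin{proof}
Let $d=\lceil2\Delta/\eps\rceil$, $k=2^{d+2}$ and $\gamma=\eps/(k\Delta)$. A \emph{piece} is an abstract tree with at most $k$ nodes and with priced edges, mapped into the graph so that its leaves go to terminals and its edges go to walks. Its length and its cost are summed over its edges.

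\emph{Decomposing the network.} Pass to a spanning forest of $y$ of maximum total price. This preserves the connectivity of every $y_{\ge t}$. Prune the leaves that are not terminals, and split the trees at terminals. In each resulting tree, suppress the nodes of degree two, giving a merged edge the least price along it. Make the tree binary by adding zero-length edges of the highest price, and root it at a leaf.

Following~\cite{BD}, let $\pi(v)$ be the path from an internal node $v$ that takes the left child once and then right children down to a leaf. These paths are edge-disjoint. So for some residue modulo $d$, the paths of the nodes whose depth has that residue make up at most a $1/d$ fraction of the length. Cut the tree at those nodes. To both copies of each such $v$, attach an edge of the highest price that is mapped to $\pi(v)$.

We obtain pieces of total cost at most $(1+\eps)c(y)$. Terminals connected in $y_{\ge t}$ are joined by a chain of leaf-to-leaf paths in pieces, all of price at least $t$. It therefore suffices to remap each piece into $H$, keeping its leaves fixed and increasing its cost by a factor of at most $1+O(\eps)$.

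\emph{Constructing $H$.} Let $h(v)=\dist(v,Q)$. Scan $S$, selecting its first vertex and then each vertex $v$ whose distance along $S$ from the last selected vertex exceeds $h(v)/2$. The selected vertices $x$ satisfy $\sum_xh(x)\le2w(S)$. Every vertex $v$ of $S$ is within distance $h(v)/2$, along $S$, of a selected vertex $x(v)$. In particular $h(v)/2\le h(x(v))\le3h(v)/2$.

Put $S$ and $Q$ into $H$. For each selected $x$ with $h(x)>0$, add a shortest path from $x$ to $Q$, and also do the following. Among the terminals within distance $3h(x)/\gamma$ of $x$, choose \emph{portals} so that each of these terminals is within distance $\gamma h(x)$ of a portal along its path. By straightness, $O(1/\gamma^2)$ portals suffice. For every priced tree with at most $k$ nodes, and every assignment of its leaves to portals, add a cheapest mapping into the graph. Such a mapping is found by dynamic programming over the tree. There are constantly many of them for each $x$, and each has length $O(h(x))$. This gives the bound on $w(H)$.

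\emph{Remapping a piece.} Let the piece have length $\lambda$, which is at most its cost.

\textit{Case 1: all leaves lie on one path,} say $S$. Write $\mathrm{pos}(u)$ for the position of $u$ along $S$, and let
\[
\phi(v)=\min_{u\in S}\big(\mathrm{pos}(u)+(1+\eps)\dist(u,v)\big),
\]
capped at $w(S)$. This function is $(1+\eps)$-Lipschitz, and it equals $\mathrm{pos}$ on $S$ by straightness. Move every node $v$ of the piece to position $\phi(v)$. To land on vertices, choose a uniformly random threshold in each edge of $S$, and round the positions in that edge to the end on their side of it. The rounding is monotone and unbiased, so it preserves distances in expectation. Some outcome increases the cost by a factor of at most $1+\eps$.

In the remaining cases some leaf lies on $Q$, so every leaf $v$ has $h(v)\le\lambda$.

\textit{Case 2: every leaf $v$ has $h(v)\le\gamma\lambda$.} A leaf $v$ off $Q$ is joined to $Q$ in $H$, through $x(v)$, by a walk of length at most $2\gamma\lambda$. Move these leaves to $Q$, apply Case~1, and extend the leaf edges back along the same walks. The two moves add $O(k\Delta\gamma\lambda)=O(\eps)\lambda$ to the cost.

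\textit{Case 3: some leaf $v$ has $h(v)>\gamma\lambda$.} Let $x=x(v)$. Then $\gamma\lambda/2<h(x)\le3\lambda/2$, and all leaves are within distance $3\lambda/2<3h(x)/\gamma$ of $x$. Move each leaf along its path to a portal of $x$, at distance at most $3\gamma\lambda/2$. Use the stored cheapest mapping, and extend the leaf edges back. Again the cost grows by $O(\eps)\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
We use the strip decomposition of Klein~\cite{Klein}. Maintain a subgraph $N_i$ and a subwalk $P_i$ of the boundary walk of its outer face. Initially these are the whole graph and $P$.

Suppose that $P_i$ is not straight in $N_i$. Take a subwalk $S_i$ with the fewest edges that is longer than $1+\eps$ times the distance between its ends. Let $Q_i$ be a shortest path in $N_i$ between those ends. Close $Q_i$ into a simple curve by an arc that runs in the outer face alongside $S_i$. The curve divides $N_i$ into two subgraphs that intersect in $Q_i$. The one on the side of $S_i$ is the $i$th \emph{strip}, and the other is $N_{i+1}$. Replacing $S_i$ by $Q_i$ in $P_i$ gives a subwalk $P_{i+1}$ of the outer boundary of $N_{i+1}$.

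If $S_i$ uses an edge outside $Q_i$, that edge disappears from the graph. Otherwise $P_{i+1}$ has fewer edges than $P_i$. So the process ends after polynomially many steps, with a graph $N_m$ in which $P_m$ is straight. Each step shortens the walk by at least $\frac{\eps}{1+\eps}w(S_i)$. Hence
\[
\sum_iw(Q_i)\le\sum_iw(S_i)\le(1+1/\eps)\,w(P),\qquad w(P_m)\le w(P).
\]

By minimality, $S_i$ without its last edge is straight in $N_i$, and its last vertex lies on $Q_i$. Apply Lemma~\ref{lem:twopaths} in $N_i$ to this path and $Q_i$. Apply it also in $N_m$, to $P_m$ and its first vertex. Let $H_P$ be the union of the resulting subgraphs, so that $w(H_P)=O(w(P))$.

Call the strips and $N_m$ \emph{cells}. By induction, a vertex of $N_i$ that lies on $P$ or in an earlier strip lies on $P_i$. So a vertex of a cell that lies on $P$, or in another cell, is a terminal in the application of Lemma~\ref{lem:twopaths} for that cell.

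Assign each edge of $y$ to the first cell that contains it, apply Lemma~\ref{lem:twopaths} to each part, and take the union. A path in $y_{\ge t}$ between vertices of $P$ breaks into subpaths that each belong to one part and end at its terminals. So its ends remain connected in $y'_{\ge t}$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{HARDNESS RESULTS}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Masses.} We may give the points polynomially bounded integer masses, and let $|T_{ij}|$ denote total mass. To simulate mass $\mu$, attach $\mu-1$ pendant points by edges of weight $\Omega$. This star costs at least $\Omega(2+\dots+\mu)$. Equality can be attained, and it forces the star to be a cluster. If $\Omega$ exceeds the total mass times the total weight of the other edges, every optimal tree attains equality for all stars. The optimum thus changes by a known constant.

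\emph{A load balancing problem.} Exact Cover by 3-Sets is NP-complete when the incidence graph is planar~\cite{DF}. Call the vertices of that graph \emph{hubs} and its edges \emph{items} of size $a_e=1$. Join each set to a private new hub by an item of size $3$. Give the target $b_v=1$ to elements, $b_v=3$ to sets, and $b_v=3/2$ to the private hubs.

Assign each item to one of its ends, and let $L_v$ be the total size assigned to $v$. A private hub always has $(L_v-b_v)^2=9/4$. A set meets its target exactly when it keeps either its three unit items and nothing else, or only its large item. So the other hubs can all meet their targets if and only if an exact cover exists. Thus the minimum of $\sum_v(L_v-b_v)^2$ is a known number if a cover exists, and is larger by at least $1$ otherwise.

This remains true if an item $e$ is subdivided by a new hub of target $a_e$, or if isolated hubs of target $0$ are added. Draw a simple curve through all hubs, crossing the items polynomially many times, and subdivide at the crossings. After padding, the number $k$ of hubs is a power of two, and a path through all of them can be added without destroying planarity. Let $A=\sum_ea_e$.

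\emph{The instance.} Each hub has mass $M$, and each edge of the path has weight $W=2Ak+1$. An item $e=uv$ becomes a point of mass $a_e$, joined to $u$ and $v$ by edges of weights $a_e+\delta_{eu}$ and $a_e+\delta_{ev}$.

To define the perturbations, let $I_e$ be the smallest dyadic interval of the path that contains $u$ and $v$. For a dyadic interval $I$ with $|I|\ge2$, put $c_I=W+\sum_{e:\,I_e=I}a_e$. Let
\[
\lambda_v=\sum_{I\ni v,\ |I|\ge2}c_I,\qquad
\delta_{eu}=\frac{(\lambda_u+b_u)\,a_e}{(|I_e|-1)M}.
\]

\emph{Optimal trees.} The cost of a tree is $M$ times an integer \emph{leading term}, plus a remainder bounded by a polynomial in $k$ and $A$ that does not depend on $M$. In the leading term, each edge pays its unperturbed weight times the number of hubs below its LCA. For a large enough polynomial $M$, an optimal tree minimizes the leading term. The item edges contribute less than $W$ to it, so the contribution of the path is minimized first.

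Insert the path edges in increasing order of the number of hubs below their LCA. The component created by an edge lies below its LCA. The sizes of these components sum to the total leaf depth of a binary tree with $k$ leaves. This is at least $k\log k$, with equality only for the complete tree. So the clusters of an optimal tree, restricted to the hubs, are the dyadic intervals.

An item $e=uv$ now contributes at least $a_e(|I_e|+1)$. Equality holds exactly when it lies in a cluster whose only hub is $u$ or $v$. An optimal tree therefore assigns each item to one of its ends.

\emph{The cost of an assignment.} First ignore the perturbations. The weight cut at the node of an interval $I$ is $c_I$, and the mass of that node is $|I|M+\sum_{v\in I}L_v$. Within the cluster of $v$, the least possible cost is
\[
ML_v+\tfrac12\Big(L_v^2+\sum_{e\text{ assigned to }v}a_e^2\Big),
\]
attained by adding the items one at a time. The total is a constant plus $\sum_v(\lambda_vL_v+L_v^2/2)$.

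If $e=uv$ is assigned to $v$, its perturbations add $\delta_{eu}|I_e|M+\delta_{ev}M$, up to an error of $A(\delta_{eu}+\delta_{ev})$. This amount equals a constant minus $(\lambda_v+b_v)a_e$. For large $M$, the errors sum to less than $1/10$. Hence the optimal cost is within $1/10$ of a known constant plus
\[
\tfrac12\min\sum_v(L_v-b_v)^2 .
\]
The two cases of Exact Cover differ in cost by at least $3/10$, and all costs are polynomially bounded. So an exact algorithm, or an FPTAS, would distinguish them.
\end{proof}

\end{document}
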